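\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\BB}{\mathbb B}
\newcommand{\TT}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\renewcommand{\Re}{\operatorname{Re}}

\title{The Poisson boundary of the Berezin transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

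\begin{document}
\maketitle

\begin{abstract}
We study bounded fixed points of the Berezin transform on strictly
pseudoconvex domains by means of the associated Markov chain. Arazy and
Engli\v s solved the continuous Dirichlet problem for this operator, for an
arbitrary admissible measure. We settle the question whether all bounded
fixed points come from boundary data, that is, whether the Poisson boundary
is the topological one. The answer is positive for the Lebesgue measure and
for every weight comparable to a non-negative power of the boundary distance.
For general measures it is negative, already on the unit ball, in every
dimension $n\ge2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Prepare a quantum system in the coherent state attached to a point $x$ of a
bounded domain $\Omega\subset\C^n$, measure its position, and prepare it anew
at the outcome. Repeating this procedure, we obtain a Markov chain on
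$\Omega$. Its transition operator is {\it the Berezin transform} \cite{Ber}
\begin{equation}\label{eq-B}
\cB\phi(x)=\int_\Omega\phi(y)\,\frac{|K(y,x)|^2}{K(x,x)}\,d\mu(y)\;,
\end{equation}
where $K$ is the Bergman kernel of a measure $\mu$ on $\Omega$. The chain
converges to a random point of $\partial\Omega$. Does this point retain
everything that can be said about the eventual behaviour of the chain? In
analytic terms, is every bounded solution of $\cB\phi=\phi$ the Poisson
integral of a function on $\partial\Omega$?

For the standard measures on a bounded symmetric domain, $\cB$ is a convolution
operator and its bounded fixed points are described by Furstenberg's theory
\cite{Fu}; see also the works of Engli\v s \cite{En} and of Ahern, Flores and
Rudin \cite{AFR}. The study of $\cB$ in the absence of symmetries is due to
Arazy and Engli\v s \cite{AE}. They proved that on a smoothly bounded strictly
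pseudoconvex domain, and for {\it every} admissible measure, each continuous
boundary function extends to a unique fixed point of $\cB$ continuous on
$\overline\Omega$. Their work leaves open the description of the fixed points
which are merely bounded. To our knowledge, it has not been available for a
general strictly pseudoconvex domain even when $\mu$ is the Lebesgue measure.

Theorem \ref{thm-pos} below provides such a description. If the density of
$\mu$ is comparable to $\operatorname{dist}(\cdot,\partial\Omega)^\alpha$ with
$\alpha\ge0$, then the Poisson integral is an isometry
\begin{equation}\label{eq-iso}
L^\infty(\partial\Omega,\nu)\;\cong\;\{\phi\ \text{bounded}:\ \cB\phi=\phi\}\;,
\end{equation}
where $\nu$ is the exit distribution of the chain. The density is only assumed
to be measurable, so no asymptotic expansion of $K$ is at our disposal. The
proof follows the idea of Kaimanovich's ray criterion \cite{Kai}. Its analytic
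ingredients are holomorphic martingales and the $\dbar$-estimate of Donnelly
and Fefferman \cite{DF}.

\medskip

Since the continuous theory of \cite{AE} is insensitive to the measure, one
could expect \eqref{eq-iso} to hold in the same generality. Section
\ref{sec-neg} shows that it does not. On the unit ball of $\C^n$, $n\ge2$, we
construct an admissible measure with smooth positive density for which
\eqref{eq-iso} fails (Theorem \ref{thm-neg}). The corresponding chain can
follow either of two complex curves to the sphere, and its limit point does not
reveal which one it has followed.

\section{Preliminaries}\label{sec-prel}

Let $\Omega\subset\C^n$ be a bounded domain, $V$ the Lebesgue measure, and
$\mu$ a Radon measure on $\Omega$. Write $A^2(\mu)=\cO(\Omega)\cap L^2(\mu)$.
We call $\mu$ {\it admissible} if $\sup_E|f|\le C_E\|f\|_\mu$ for all
$f\in A^2(\mu)$ and all compact $E\subset\Omega$, and if the functions of
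$A^2(\mu)$ have no common zero. Then $A^2(\mu)$ has a reproducing kernel with
$K(x,x)>0$. Set
$$K_x=K(\cdot,x)\;,\qquad k_x=K_x/\|K_x\|_\mu\;,\qquad p_x=|k_x|^2\mu\;.$$
All measures $\mu$ in this paper have a positive density with respect to $V$,
and we assume this from now on.

{\bf Notation:} For probability measures,
$\|\lambda-\lambda'\|_\TV=\sup_E|\lambda(E)-\lambda'(E)|$. For unit vectors
$a,b\in L^2(\lambda)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-TV}
\big\||a|^2\lambda-|b|^2\lambda\big\|_\TV\le\|a-b\|\;.
\end{equation}

The {\it Berezin chain} $(X_j)_{j\ge0}$ is the Markov chain with transition
probabilities $p_x$. We denote its law for $X_0=x$ by $\PP_x$.

\begin{lemma}\label{lem-basic}
\begin{itemize}
\item[(i)] If $f$ is bounded and holomorphic, then $f(X_j)$ is a martingale.
\item[(ii)] Almost surely, $X_j$ converges to a point $X_\infty\in\partial\Omega$.
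\item[(iii)] The laws of $(X_1,X_2,\dots)$ under the various $\PP_x$ are
mutually absolutely continuous.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the identity $\cB f(x)=\langle fk_x,k_x\rangle=f(x)$. Thus $X_j$ is
a bounded martingale in $\C^n$. It converges, and $\sum_jv(X_j)<\infty$ almost
surely, where $v(x)=\int|y-x|^2dp_x(y)$. As $v$ is positive and continuous on
$\Omega$, the limit is not an interior point. Finally, $k_x\ne0$ almost
everywhere, so each $p_x$ is equivalent to $V$.
\end{proof}

Let $\nu_x$ be the law of $X_\infty$ under $\PP_x$. By (iii), these measures
belong to a single class $\nu$. The {\it Poisson integral} of
$f\in L^\infty(\partial\Omega,\nu)$ is $\cP f(x)=\int f\,d\nu_x$. The Markov
property gives $\cB\cP f=\cP f$, and by L\'evy's theorem
\begin{equation}\label{eq-Levy}
\cP f(X_j)\longrightarrow f(X_\infty)\quad\text{almost surely}\;.
\end{equation}
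Hence $\cP$ is an isometric embedding into the space of bounded Borel fixed
points of $\cB$.

\begin{defin}
The Poisson boundary of $\cB$ is {\it topological} if every bounded Borel fixed
point of $\cB$ is a Poisson integral.
\end{defin}

\section{Poisson boundary for regular weights}\label{sec-pos}

\subsection{Poisson boundary vs.\ topological boundary}

Throughout this section, $\Omega=\{\rho<0\}\subset\C^n$, $n\ge1$, is a bounded
strictly pseudoconvex domain. Here $\rho$ is smooth on $\C^n$, positive off
$\overline\Omega$, strictly plurisubharmonic near $\overline\Omega$, and
$d\rho\ne0$ on $\partial\Omega$. Put $\delta=-\rho$, normalized so that
$\delta\le1$. It is comparable to the distance to the boundary.

\begin{thm}\label{thm-pos}
Assume that for some $\alpha\ge0$ and $C>0$,
\begin{equation}\label{eq-weight}
C^{-1}\delta^\alpha\le\frac{d\mu}{dV}\le C\delta^\alpha\;.
\end{equation}
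Then the Poisson boundary of $\cB$ is topological. In other words, every
bounded fixed point of $\cB$ equals $\cP f$ for a unique
$f\in L^\infty(\partial\Omega,\nu)$.
\end{thm}

The proof is given in Section \ref{subsec-paths}. Note that a measure
satisfying \eqref{eq-weight} is finite and admissible.

\begin{exam}\label{exam-disc}
Let $\Delta\subset\C$ be the unit disc with its normalized area measure $A$.
Then $K(w,z)=(1-w\bar z)^{-2}$. By Lemma \ref{lem-basic}(i), $\nu_z$ represents
$z$ on harmonic polynomials, so it is the classical Poisson measure. The
theorem then says that bounded fixed points are harmonic, as is known from
\cite{En,AFR}.
\end{exam}

\subsection{Comments on the proof}

For operators with bounded jumps on hyperbolic spaces, statements of this kind
follow from Ancona's theory \cite{An}. The Berezin chain has unbounded jumps,
and its kernel may vanish. We use instead the principle behind the ray
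criterion \cite{Kai}: the boundary is topological as soon as a path can be
located from its limit point. It takes the following form here.
\begin{itemize}
\item[(i)] When the chain first enters $\{\delta\le r\}$, it lies with high
probability in an anisotropic box of size $r$ determined by $X_\infty$
(Proposition \ref{prop-ray}).
\item[(ii)] The transition probabilities from any two points of such a box
overlap by an amount independent of $r$ (Lemma \ref{lem-overlap}).
\end{itemize}
Two paths with the same limit therefore cannot be separated by an invariant
event. The cut-off argument of Lemma \ref{lem-tail} is in the spirit of
Berndtsson and Charpentier \cite{BC}, and Lemma \ref{lem-overlap} uses the
scaling method of Pinchuk \cite{Pi}.

\subsection{Preparations}

Assume \eqref{eq-weight} and set $q=n+1+\alpha$. Constants $c,C>0$ depend only
on $\rho$ and on the data in \eqref{eq-weight}, and $\asymp$ means equality up
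to such constants.

The exhaustion $\Psi=-\log\delta\ge0$ is strictly plurisubharmonic and
satisfies $i\partial\Psi\wedge\dbar\Psi\le i\partial\dbar\Psi$. The
Donnelly--Fefferman theorem \cite{DF}, in the form given in \cite{BC}, states
the following for such a function on a pseudoconvex domain. If $\varphi$ is
plurisubharmonic and $\vartheta$ is a smooth $\dbar$-closed $(0,1)$-form, then
$\dbar u=\vartheta$ has a solution with
$\int|u|^2e^{-\varphi}dV\le C\int|\vartheta|^2_{i\partial\dbar\Psi}e^{-\varphi}dV$.
Taking $\varphi=\alpha\Psi$ and using \eqref{eq-weight}, we get
\begin{equation}\label{eq-DF}
\|u\|_\mu^2\le C\int_\Omega|\vartheta|^2_{i\partial\dbar\Psi}\,d\mu\;.
\end{equation}

For $x,y\in\overline\Omega$ put
$$d(x,y)=|x-y|^2+\Big|\sum_k\partial_k\rho(x)(y_k-x_k)\Big|\;.$$
Since $\partial\rho$ is Lipschitz, we have
\begin{equation}\label{eq-quasi}
d(y,x)\le Cd(x,y),\quad d(x,z)\le C\big(d(x,y)+d(y,z)\big),\quad
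|\delta(x)-\delta(y)|\le Cd(x,y)\;.
\end{equation}
Denote by $x'$ a boundary point nearest to $x\in\Omega$, so that
$d(x',x)\le C\delta(x)$. For $\zeta\in\partial\Omega$, $0<r\le1$ and $R\ge1$
define the box
$$W_R(\zeta,r)=\{y\in\Omega:\ d(\zeta,y)<Rr,\ \ \delta(y)>r/R\}\;.$$
Choose a unitary frame $e_1,\dots,e_n$ with $e_1$ the inner normal at $\zeta$,
and set
$$\Lambda_{\zeta,r}(w)=\zeta+rw_1e_1+\sqrt r\,(w_2e_2+\dots+w_ne_n)\;.$$
This map multiplies volumes by $r^{n+1}$, and the preimage of
$\{d(\zeta,\cdot)<Rr\}$ lies in a ball whose radius depends only on $R$. In
particular, for all $r>0$,
\begin{equation}\label{eq-vol}
\mu\{d(\zeta,\cdot)<r\}\le Cr^q\;.
\end{equation}

The next lemma is a classical construction of peak functions, cf.\ \cite{Gr}.

\begin{lemma}\label{lem-peak}
For every $\zeta\in\partial\Omega$ there is $F_\zeta\in\cO(\Omega)$ with
$\Re F_\zeta>0$ and $|F_\zeta|\asymp d(\zeta,\cdot)$.
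\end{lemma}

\begin{proof}
Consider the Levi polynomial
$$Q(y)=-2\sum_k\partial_k\rho(\zeta)(y_k-\zeta_k)
-\sum_{k,l}\partial_k\partial_l\rho(\zeta)(y_k-\zeta_k)(y_l-\zeta_l)\;.$$
There is $a>0$ independent of $\zeta$ such that
$\Re Q(y)\ge-\rho(y)+c|y-\zeta|^2$ for $|y-\zeta|<2a$. For such $y\in\Omega$ it
follows that $|Q(y)|\asymp d(\zeta,y)$. Let $0\le\chi\le1$ be a cut-off
function supported in $\{|y-\zeta|<2a\}$ and equal to $1$ on
$\{|y-\zeta|\le a\}$. The form $\dbar\chi/Q$ is smooth, closed and uniformly
bounded on a fixed pseudoconvex neighbourhood of $\overline\Omega$. By
H\"ormander's theorem \cite{Ho} and interior estimates, it equals $\dbar v$ with
$|v|\le M$ on $\Omega$, where $M>0$ is independent of $\zeta$. The function
$G=\chi/Q-v+2M$ is holomorphic on $\Omega$, with $\Re G\ge M$ and
$|G|\asymp1/d(\zeta,\cdot)$. Take $F_\zeta=1/G$.
\end{proof}

By Lemma \ref{lem-basic}(i), $\Re\sqrt{F_\zeta(X_j)}$ is a positive martingale
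comparable to $d(\zeta,X_j)^{1/2}$. Doob's inequality with $\zeta=x'$ yields
\begin{equation}\label{eq-Doob}
\PP_x\Big(\sup_jd(x',X_j)\ge R\,\delta(x)\Big)\le CR^{-1/2}\;.
\end{equation}

\subsection{Estimates for the Berezin kernel}

\begin{lemma}\label{lem-diag}
We have $K(x,x)\ge c\,\delta(x)^{-q}$. If $u\in L^2(\mu)$ is holomorphic on
$\{\delta>\delta(x)/2\}$, then $|u(x)|^2\le CK(x,x)\|u\|_\mu^2$.
\end{lemma}

\begin{proof}
Put $r=\delta(x)$ and $f=(F_{x'}+r)^{-q}$. Then
$|f|\asymp(d(x',\cdot)+r)^{-q}$. Summing \eqref{eq-vol} over dyadic shells gives
$\|f\|_\mu^2\le Cr^{-q}$, while $|f(x)|^2\ge cr^{-2q}$. This proves the first
claim.

By Taylor's formula, for small $c$ the polydisc
$x-x'+\Lambda_{x',r}(\{\max|w_k|<c\})$, centered at $x$, lies in
$\{r/2<\delta<2r\}$. The mean value inequality on it gives
$|u(x)|^2\le Cr^{-q}\|u\|_\mu^2$.
\end{proof}

Our next estimate controls long jumps towards the boundary.

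\begin{lemma}\label{lem-tail}
For all $x\in\Omega$ and $T\ge1$, we have
$p_x\{\Psi>\Psi(x)+T\}\le CT^{-3/2}$.
\end{lemma}

\begin{proof}
Denote the left hand side by $m(T)$. Given $T\ge1$ and $\ell>0$, choose a smooth
function $0\le\chi\le1$ on the real line which vanishes below $\Psi(x)+T$,
equals $1$ above $\Psi(x)+T+\ell$, and has $|\chi'|\le2/\ell$. By
\eqref{eq-DF}, there is $u$ with
$$\dbar u=k_x\,\chi'(\Psi)\,\dbar\Psi\;,\qquad
\|u\|_\mu^2\le C\ell^{-2}m(T)\;.$$
The function $\chi(\Psi)k_x-u$ belongs to $A^2(\mu)$ and equals $-u(x)$ at $x$.
Pairing it with $k_x$, we obtain
$$m(T+\ell)\le\int\chi(\Psi)|k_x|^2d\mu
=\langle u,k_x\rangle-\frac{u(x)}{\sqrt{K(x,x)}}\;.$$
Since $u$ is holomorphic on $\{\delta>\delta(x)/2\}$, Lemma \ref{lem-diag}
bounds the right hand side by $C\|u\|_\mu$. Thus
$m(T+\ell)\le C\ell^{-1}m(T)^{1/2}$. As $m\le1$, we first get
$m(1+\ell)\le C\ell^{-1}$, and then $m(1+2\ell)\le C\ell^{-3/2}$.
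\end{proof}

\begin{lemma}\label{lem-overlap}
For every $R\ge1$ and $\theta>0$ there is $c(R,\theta)>0$ such that for all
$\zeta\in\partial\Omega$, $0<r\le1$ and $x,y\in W_R(\zeta,r)$,
$$\int_{\{\delta<\theta r\}}\min\big(|k_x|^2,|k_y|^2\big)\,d\mu\ge c(R,\theta)\;.$$
In particular, $\|p_x-p_y\|_\TV\le1-c(R,1)$.
\end{lemma}

\begin{proof}
Suppose that the integrals tend to $0$ along a sequence $(\zeta_i,r_i,x_i,y_i)$,
and write $\Lambda_i=\Lambda_{\zeta_i,r_i}$. Passing to a subsequence, we may
assume that $\rho_i=r_i^{-1}\rho\circ\Lambda_i$ converges locally uniformly to a
function $\rho_\infty$. If $r_i\to0$, then $\rho_\infty$ is a negative multiple
of $\Re w_1$ plus a real quadratic form in $w_2,\dots,w_n$. Otherwise it is a
positive multiple of $\rho$ composed with an affine isomorphism. In both cases
$\Omega_\infty=\{\rho_\infty<0\}$ is connected.

The points $\Lambda_i^{-1}x_i$ are bounded and lie in $\{\rho_i<-1/R\}$, so they
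subconverge in $\Omega_\infty$. The holomorphic functions
$g_i=r_i^{q/2}k_{x_i}\circ\Lambda_i$ satisfy
$$\int_{\{\rho_i<0\}}|g_i|^2(-\rho_i)^\alpha dV\le C\;,\qquad
|g_i(\Lambda_i^{-1}x_i)|^2=r_i^qK(x_i,x_i)\ge cR^{-q}\;,$$
by Lemma \ref{lem-diag} and $\delta(x_i)\le CRr_i$. By Montel's theorem they
subconverge on $\Omega_\infty$ to a holomorphic function $g\not\equiv0$. The
points $y_i$ produce $\tilde g\not\equiv0$ in the same way. Take a closed ball
$E\subset\{-\theta<\rho_\infty<0\}$. The lower limit of our integrals is at least
$c\int_E\min(|g|^2,|\tilde g|^2)(-\rho_\infty)^\alpha dV$, which is positive.
This is a contradiction.
\end{proof}

\subsection{Sample paths}\label{subsec-paths}

\begin{lemma}\label{lem-visits}
For all $x\in\Omega$ and $s\in\mathbb R$, the expected number of visits of the
chain to the layer $L_s=\{s\le\Psi<s+1\}$ is at most $C$. In particular,
\begin{equation}\label{eq-sum}
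\EE_x\sum_{j\ge0}\delta(X_j)^{1/2}\le C\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in L_s$ and $0<\theta<1/e$. Since $x\in W_{R_0}(x',\delta(x))$ for a
fixed $R_0$, Lemma \ref{lem-overlap} shows that with probability at least
$c(R_0,\theta)$ the next point $y$ has $\delta(y)<\theta\delta(x)$. To return
from $y$ to $L_s$, the chain must reach
$\{\delta>\delta(x)/e\}$, where $d(y',\cdot)\ge c\theta^{-1}\delta(y)$ by
\eqref{eq-quasi}. According to \eqref{eq-Doob}, this has probability at most
$1/2$ once $\theta$ is fixed small enough. So each visit to $L_s$ is the last
one with conditional probability at least $c(R_0,\theta)/2$, which proves the
first claim. Summing over the layers $L_0,L_1,\dots$ gives \eqref{eq-sum}.
\end{proof}

Set $\tau_t=\min\{j:\Psi(X_j)\ge t\}$. Almost surely, $\tau_t$ is finite and
tends to infinity with $t$.

\begin{prop}\label{prop-ray}
For every $\eps>0$ there is $R$ such that for all $x\in\Omega$ and $t>\Psi(x)$,
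$$\PP_x\big(X_{\tau_t}\in W_R(X_\infty,e^{-t})\big)\ge1-\eps\;.$$
\end{prop}

\begin{proof}
Write $y=X_{\tau_t}$ and let $T\ge1$. If $\Psi(y)>t+T$, then for some integer
$i\ge0$ the chain has jumped from $L_{t-i-1}$, increasing $\Psi$ by more than
$T+i$. By Lemmas \ref{lem-tail} and \ref{lem-visits},
$$\PP_x\big(\Psi(y)>t+T\big)\le C\sum_{i\ge0}(T+i)^{-3/2}\le CT^{-1/2}\;.$$
Next, the strong Markov property and \eqref{eq-Doob} give
$d(y',X_\infty)\le R'\delta(y)$ outside an event of probability $CR'^{-1/2}$.
Since $d(y',y)\le C\delta(y)$ and $\delta(y)\le e^{-t}$, this implies
$d(X_\infty,y)\le CR'e^{-t}$ for $R'\ge1$. Choose $T$ and $R'$ large, and then
$R>\max(e^T,CR')$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-pos}.}
Fix $x\in\Omega$. Let $\mathcal A$ be a shift-invariant event in the path space
and put $\phi(y)=\PP_y(\mathcal A)$. Then $\cB\phi=\phi$, $0\le\phi\le1$, and
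$\phi(X_j)\to1_{\mathcal A}$ almost surely.

Pick $\zeta$ with law $\nu_x$, and then two independent paths $X,\tilde X$ from
the conditional distribution of $\PP_x$ given $X_\infty=\zeta$. Each of them
has law $\PP_x$. Let $\eps>0$ and take $R$ from Proposition \ref{prop-ray}. For
each $t>\Psi(x)$, with probability at least $1-2\eps$ both $X_{\tau_t}$ and
$\tilde X_{\tilde\tau_t}$ lie in the same box $W_R(\zeta,e^{-t})$. On this event
Lemma \ref{lem-overlap} gives
$$\big|\phi(X_{\tau_t})-\phi(\tilde X_{\tilde\tau_t})\big|\le1-c(R,1)\;.$$
Letting $t\to\infty$, we see that
$1_{\mathcal A}(X)\ne1_{\mathcal A}(\tilde X)$ with probability at most $2\eps$,
and hence with probability zero. This probability equals
$2\,\EE_x[\pi(1-\pi)]$, where $\pi=\PP_x(\mathcal A\,|\,X_\infty)$. Therefore
$1_{\mathcal A}=\pi$ is $\PP_x$-almost surely a function of $X_\infty$.

Now let $\phi$ be any bounded real fixed point. The martingale $\phi(X_j)$
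converges to the shift-invariant variable $H=\limsup\phi(X_j)$. Applying the
above to the events $\{H>a\}$, we find a bounded Borel function $f$ with
$H=f(X_\infty)$, $\PP_x$-almost surely. By Lemma \ref{lem-basic}(iii) this holds
under every $\PP_y$, so that $\phi(y)=\EE_yH=\cP f(y)$. Uniqueness follows from
\eqref{eq-Levy}. \qed

\section{Case study: weights concentrated near curves}\label{sec-neg}

Let $\BB\subset\C^n$ be the unit ball, $S$ its boundary, and $\sigma$ the
invariant probability measure on $S$. Write $m$ for the normalized length on
$\TT=\partial\Delta$.

\begin{thm}\label{thm-neg}
For every $n\ge2$ there is an admissible measure on $\BB$ with smooth positive
density, for which the Poisson boundary of $\cB$ is not topological.
\end{thm}

The theorem will follow from Propositions \ref{prop-disc} and
\ref{prop-shadow}. The first one provides a proper holomorphic disc whose
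boundary is almost uniformly distributed on $S$. Its proof uses the familiar
device of multiplying a correction by a high power of $z$, as in the
construction of inner functions \cite{Al,Lo} and in the approximation of
analytic martingales by discs \cite{BS}. The second one forces the Berezin chain
to stay near prescribed discs.

\begin{prop}\label{prop-disc}
Let $n\ge2$. There is a continuous map $\Gamma:\overline\Delta\to\overline\BB$,
holomorphic on $\Delta$, with $\Gamma(\TT)\subset S$ and
$\|\Gamma_*m-\sigma\|_\TV\le1/10$. Moreover, $\Gamma:\Delta\to\BB$ is proper and
is the normalization of its image.
\end{prop}

\begin{proof}
We first build a random walk converging to $S$. Put $r_j=1-4^{-j}$,
$\eta_j=4^{-j}/10$ and
$$\Sigma_0=\{0\}\;,\qquad
\Sigma_j=\big\{y:\ \big||y|-r_j\big|\le2\eta_j\big\}\quad(j\ge1)\;.$$
For $y\in\Sigma_j$ set $s_j(y)=(r_{j+1}^2-|y|^2)^{1/2}$, and let $Q_j(y)$ be the
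law of
$$y+s_j(y)\,v+\eta_{j+1}u\;.$$
Here $v$ and $u$ are independent and uniformly distributed on the unit sphere of
the complex orthogonal complement $y^\perp$ and on $\BB$, respectively. The new
point has norm within $\eta_{j+1}$ of $r_{j+1}$, and the step has length at most
$2^{1-j}$. The measure $Q_j(y)$ is the convolution of a weakly continuous family
with a fixed integrable density, so it is continuous in $y$ for the total
variation norm.

Let $\pi_j(y)$ be the law of the limit of the walk with steps
$Q_j,Q_{j+1},\dots$ started at $y$. It is supported in $S$, within distance
$2^{2-j}$ of $y$. We have $\pi_j=Q_j\pi_{j+1}$, so $\pi_j$ is also continuous in
total variation. By unitary invariance, $\pi_0(0)=\sigma$.

Next, we construct polynomial maps $\Gamma_j$ with $\Gamma_0=0$ such that, for
$\lambda_j=(\Gamma_j)_*m$,
\begin{equation}\label{eq-ind}
\Gamma_j(\TT)\subset\Sigma_j\;,\quad
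\sup_\TT|\Gamma_{j+1}-\Gamma_j|\le2^{2-j}\;,\quad
\|\lambda_{j+1}\pi_{j+1}-\lambda_j\pi_j\|_\TV\le\frac{2^{-j}}{20}\;.
\end{equation}
Assume that $\Gamma_j$ is given. Complex vector bundles on a circle are trivial,
so there are isometries $E(z):\C^k\to\Gamma_j(z)^\perp$ depending continuously
on $z\in\TT$, where $k=n$ for $j=0$ and $k=n-1\ge1$ otherwise. The space
$S^{2k-1}\times\BB$ is path connected. Hence its uniform measure is a weak limit
of images of $m$ under continuous loops $(v(\cdot),u(\cdot))$. For such a loop
and an integer $M$, set
$$\Xi(z)=s_j(\Gamma_j(z))\,E(z)v(z^M)+\eta_{j+1}u(z^M)\;.$$
As $N\to\infty$, the image of $m$ under $\Gamma_j+z^N\Xi$ tends to the law of
$\Gamma_j(z)+a\,\Xi(z)$, with $z$ and $a$ independent and uniform on $\TT$. The
step of the walk is invariant under multiplication by $a$. Consequently, this
law is as close as we wish to $\lambda_jQ_j$ in the weak topology, if we choose
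a suitable loop and then a large $M$.

Replace $\Xi$ by a trigonometric polynomial uniformly close to it, at distance
less than $\eta_{j+1}$. For large $N$, the map
$\Gamma_{j+1}=\Gamma_j+z^N\Xi$ is a polynomial satisfying the first two
requirements of \eqref{eq-ind}, and $\lambda_{j+1}$ is weakly close to
$\lambda_jQ_j$. Since $\pi_{j+1}$ is continuous in total variation on the
compact set $\Sigma_{j+1}$, the measure $\lambda_{j+1}\pi_{j+1}$ is then close
in total variation to $\lambda_jQ_j\pi_{j+1}=\lambda_j\pi_j$. This completes the
induction.

The maps $\Gamma_j$ converge uniformly on $\overline\Delta$ to a map $\Gamma$
with $\Gamma(\TT)\subset S$. The measures $\lambda_j\pi_j$ stay within $1/10$ of
$\sigma$ and converge weakly to $\Gamma_*m$, which gives the desired bound. In
particular $\Gamma$ is not constant. By the maximum principle it maps $\Delta$
into $\BB$, and it does so properly.

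Finally, $\Gamma$ lifts to a proper map $b$ from $\Delta$ onto the normalization
of the curve $\Gamma(\Delta)$. The lift of $b$ to the universal cover is proper
as well, hence onto, so this cover is finite. An open Riemann surface has free
fundamental group, so the normalization is simply connected. It carries a
non-constant bounded holomorphic function, and is therefore a disc. Thus
$\Gamma=\tilde\Gamma\circ b$, where $b$ is a finite Blaschke product, which we
normalize by $b(0)=0$. Then $\tilde\Gamma$ is continuous on $\overline\Delta$ and
$b_*m=m$. Replace $\Gamma$ by $\tilde\Gamma$.
\end{proof}

A complex curve in $\BB$ is not invariant under $U(n)$ when $n\ge2$. Choose
$g\in U(n)$ with $g\Gamma(\Delta)\ne\Gamma(\Delta)$. Let
$D=\Delta_1\sqcup\Delta_2$ be the disjoint union of two discs. From now on,
$\Gamma:D\to\BB$ denotes the map equal to $\Gamma$ on $\Delta_1$ and to $g\Gamma$
on $\Delta_2$. It is the normalization of a closed curve $\cC\subset\BB$ with
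two components. Fix points $o_i\in\Delta_i$, not lying over singular points of
$\cC$, whose Poisson measures are within $1/10$ of $m$ in total variation. Put
$x_i=\Gamma(o_i)$.

We denote by $(Z_j)$ the Berezin chain of Example \ref{exam-disc} on either
disc, and set $\delta_0(z)=1-|z|^2$. For $z\in D$, let
$\kappa_z(w)=(1-w\bar z)^{-2}$ on the disc containing $z$, and $\kappa_z=0$ on
the other one. Then
\begin{equation}\label{eq-kappa}
|\kappa_z(w)|\le(1-|w|)^{-2}\;,\qquad\|\kappa_z\|_{L^2}=\delta_0(z)^{-1}\;,\qquad
\|\kappa_z\|_{L^1}\le C\delta_0(z)^{-1/2}\;,
\end{equation}
the last bound following from $\|\kappa_z\|_{L^1}=\sum_k|z|^{2k}/(k+1)$. In the
rest of the paper, $C$ stands for absolute constants.

\begin{prop}\label{prop-shadow}
There are an admissible measure $\mu$ on $\BB$ with smooth positive density and
disjoint open sets $O_1,O_2\subset\BB$ with the following property. For $i=1,2$,
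the Berezin chain of $\mu$ started at $x_i$ can be coupled with the chain
$(Z_j)$ started at $o_i$ so that, with probability at least $9/10$,
$$X_j\in O_i\ \text{ for all }j\;,\qquad X_\infty=\Gamma(Z_\infty)\;.$$
\end{prop}

The curve $\cC$ may have infinitely many singular points, so not every
holomorphic function on $D$ extends to $\BB$. We deal with this first.

At each singular point, the local ring of $\cC$ contains all germs on the
normalization which vanish to sufficiently high order at the preimages of that
point \cite{GR}. By the Weierstrass theorem, there is $h\in\cO(D)$ which
vanishes to these orders at the preimages $a_1,a_2,\dots$ of the singular
points, and nowhere else. Holomorphic functions on $\cC$ extend to $\BB$ by
Cartan's Theorem B. Hence
\begin{equation}\label{eq-cond}
h\,\cO(D)\subset\{f\circ\Gamma:\ f\in\cO(\BB)\}\;.
\end{equation}
Fix $0<\eps<1$. Choose open discs $B_l$ centered at $a_l$, of radii less than
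$(1-|a_l|)/2$ and with disjoint closures. By \eqref{eq-kappa}, we can take them
so small that their union $\cN$ avoids $o_1,o_2$ and
\begin{equation}\label{eq-N}
\|\kappa_z\|_{L^2(\cN)}\le\eps\quad\text{for all }z\in D\;.
\end{equation}

\begin{lemma}\label{lem-poles}
There are concentric open discs $B_l'\subset B_l$ such that, with
$D'=D\setminus\bigcup_lB_l'$, we have for all $u\in h^{-1}\cO(D)\cap L^2(D')$ and
$z\in D\setminus\cN$,
$$\Big|u(z)-\int_{D'}u\,\bar\kappa_z\,dA\Big|
\le C\eps\,\delta_0(z)^{-1/2}\|u\|_{L^2(D')}\;.$$
\end{lemma}

\begin{proof}
Assume $\|u\|_{L^2(D')}=1$. Let $R_l$ be the principal part of $u$ at $a_l$,
extended by zero to the other component of $D$. Its order is bounded by that of
$h$ at $a_l$. The integer powers of $w-a_l$ are orthogonal on the annulus
$B_l\setminus B_l'$. So on this annulus, the norms of $R_l$ and of $u-R_l$ are at
most the norm of $u$.

The norms of the negative powers tend to infinity as $B_l'$ shrinks. We can
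therefore choose $B_l'$, independently of $u$ and of at most half the radius of
$B_l$, so that $|R_l|\le\eps2^{-l}$ outside $B_l$. Since $u-R_l$ is holomorphic
on $B_l$, its Taylor expansion gives
$$\|u-R_l\|^2_{L^2(B_l)}\le\tfrac43\|u\|^2_{L^2(B_l\setminus B_l')}\;.$$
Put $R=\sum_lR_l$ and $G=u-R$. It follows that $|R|\le\eps$ outside $\cN$, and
that $G$ is holomorphic on $D$ with $\|G\|_{L^2(D)}\le C$. The reproducing
formula for $G$ yields
$$u(z)-\int_{D'}u\bar\kappa_z
=R(z)-\int_{D\setminus\cN}R\bar\kappa_z+\int_\cN G\bar\kappa_z
-\int_{\cN\cap D'}u\bar\kappa_z\;.$$
The first two terms are bounded using \eqref{eq-kappa}, and the last two using
\eqref{eq-N}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop-shadow}.}
For $f\in\cO(\BB)$ write $u_f=(f\circ\Gamma)/h$.

\medskip\noindent{\it Step 1: a background weight.}
By \eqref{eq-cond}, $f\mapsto u_f$ is a continuous surjection from the Fr\'echet
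space $\{f:u_f\in\cO(D)\}$ onto $\cO(D)$. Under such a surjection, every compact
set is the image of a compact set \cite[Ch.\,26]{MV}. The family $\{\kappa_z\}$
is relatively compact by \eqref{eq-kappa}. Thus there is a locally uniformly
bounded family $f_z\in\cO(\BB)$, $z\in D$, with $u_{f_z}=\kappa_z$.

Every $x\in\BB$ admits $f\in\cO(\BB)$ with $f(x)\ne0$ and $u_f$ bounded on $D'$.
Indeed, if $x\notin\cC$, take $f$ vanishing on $\cC$ but not at $x$. If $x$ is a
regular point of $\cC$, take $f\circ\Gamma=h$. If $x$ is singular, let $R$ be the
sum of the principal parts of $1/h$ at the points over $x$. Near these points
$hR-1$ is a holomorphic multiple of $h$, so $hR=f\circ\Gamma$ with $f(x)=1$.

Select countably many such functions $g_k$ without common zeros, and rescale
them to form a locally uniformly bounded family. Then choose a smooth function
$\beta>0$ on $\BB$ so small that the norm $\|f\|_0=(\int|f|^2\beta\,dV)^{1/2}$
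satisfies
\begin{equation}\label{eq-beta}
\|f_z\|_0\le\eps\;,\qquad\|g_k\|_0\le\eps\qquad\text{for all }z,k\;.
\end{equation}

\medskip\noindent{\it Step 2: the measure.}
The sets $\Gamma(D'\cap\Delta_i)$, $i=1,2$, are closed in $\BB$ and disjoint. Let
$O_1,O_2$ be disjoint open neighbourhoods of them. The norm $\|\cdot\|_0$
controls the derivatives of holomorphic functions on compact sets, and $h$ has
no zeros on $D'$. Hence there is a continuous function $r>0$ on $D'$, with
$r\le(1-|\Gamma|)/2$, such that the map
$$Y:D'\times\BB\to\BB\;,\qquad Y(z,t)=\Gamma(z)+r(z)t$$
sends $(D'\cap\Delta_i)\times\BB$ into $O_i$ and satisfies
\begin{equation}\label{eq-thin}
\Big|\frac{f(Y(z,t))}{h(z)}-u_f(z)\Big|\le\eps\|f\|_0
\quad\text{for all }f\in\cO(\BB)\;.
\end{equation}
Let $\gamma$ be a probability measure on $\BB$ with smooth compactly supported
density. We define
$$\mu=Y_*\big(|h|^{-2}A|_{D'}\otimes\gamma\big)+\beta V\;.$$
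As $\Gamma$ is proper, only a compact set of points $z$ contributes over a given
compact subset of $\BB$. So $\mu$ has a smooth positive density.

It is convenient to work on the disjoint union $\hat\BB=(D\times\BB)\sqcup\BB$,
with the measure $\hat\mu$ equal to $A\otimes\gamma$ on the first piece and to
$\beta V$ on the second. For $f\in\cO(\BB)$, let $Jf$ be equal to $(f\circ Y)/h$
on $D'\times\BB$, to $0$ on $(D\setminus D')\times\BB$, and to $f$ on the second
piece. The projection given by $Y$ and by the identity pushes $|Jf|^2\hat\mu$
forward to $|f|^2\mu$. In particular, $J:A^2(\mu)\to L^2(\hat\mu)$ is an
isometry. By \eqref{eq-beta} and \eqref{eq-thin}, all $f_z$ and $g_k$ lie in
$A^2(\mu)$. Together with $\mu\ge\beta V$, this shows that $\mu$ is admissible.

\medskip\noindent{\it Step 3: the kernel.}
Regard $\kappa_z$ as a function on $\hat\BB$ which is independent of $t$ and
vanishes on the second piece. By \eqref{eq-N}, \eqref{eq-beta} and
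\eqref{eq-thin},
\begin{equation}\label{eq-lift}
\|Jf_z-\kappa_z\|\le C\eps\;.
\end{equation}
Let $z\in D\setminus\cN$ and $y=Y(z,t)$. For $f\in A^2(\mu)$, inequality
\eqref{eq-thin} gives $\|u_f\|_{L^2(D')}\le C\|f\|_\mu$, as well as
$$\Big|\frac{f(y)}{h(z)}-u_f(z)\Big|\le\eps\|f\|_\mu\;,\qquad
\Big|\langle Jf,\kappa_z\rangle-\int_{D'}u_f\bar\kappa_z\,dA\Big|
\le\eps\|\kappa_z\|_{L^1}\|f\|_\mu\;.$$
Combining this with Lemma \ref{lem-poles} and \eqref{eq-lift}, we obtain
$$\Big|\frac{f(y)}{h(z)}-\langle f,f_z\rangle_\mu\Big|
\le C\eps\,\delta_0(z)^{-1/2}\|f\|_\mu\;.$$
This means that $\|K_y/\overline{h(z)}-f_z\|_\mu\le C\eps\delta_0(z)^{-1/2}$.
Using \eqref{eq-lift} once more, we see that a scalar multiple of $Jk_y$ lies
within $C\eps\delta_0(z)^{1/2}$ of the unit vector $\delta_0(z)\kappa_z$.
Normalizing it at most doubles the distance, so \eqref{eq-TV} gives
\begin{equation}\label{eq-step}
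\big\|\,|Jk_y|^2\hat\mu-\delta_0(z)^2|\kappa_z|^2\hat\mu\,\big\|_\TV
\le C\eps\,\delta_0(z)^{1/2}\;.
\end{equation}

\medskip\noindent{\it Step 4: the coupling.}
The first measure in \eqref{eq-step} projects to $p_y$. The second one is the
product of the transition probability of $(Z_j)$ at $z$ with $\gamma$, and by
\eqref{eq-N} it gives mass at most $\eps^2\delta_0(z)^2$ to $\cN\times\BB$.

Start from $Z_0=o_i$ and $X_0=Y(o_i,0)=x_i$. As long as $Z_j\notin\cN$ and
$X_j=Y(Z_j,t_j)$ for some $t_j\in\BB$, perform the next step by a maximal
coupling of the two measures in \eqref{eq-step}. After the first failure, let
the chains evolve independently. The probability of ever failing is at most
$$C\eps\;\EE\sum_j\delta_0(Z_j)^{1/2}\le C\eps\;,$$
by \eqref{eq-sum} applied to the disc. Choose $\eps$ so that this is at most
$1/10$. If no failure occurs, then $X_j\in O_i$ for all $j$ and
$|X_j-\Gamma(Z_j)|\le r(Z_j)\to0$. Since $\Gamma$ is continuous up to the
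boundary, $X_\infty=\Gamma(Z_\infty)$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{thm-neg}.}
Take $\mu$ from Proposition \ref{prop-shadow} and set
$$\phi(x)=\PP_x\big(X_j\in O_1\ \text{for all sufficiently large }j\big)\;.$$
This is a fixed point of $\cB$ with values in $[0,1]$, and
$\phi(x_1)\ge9/10$, $\phi(x_2)\le1/10$.

The law of $Z_\infty$ is the Poisson measure of $o_i$, which is within $1/10$ of
$m$. By Proposition \ref{prop-disc} and the unitary invariance of $\sigma$, the
law of $\Gamma(Z_\infty)$ is within $2/10$ of $\sigma$ for both $i$. The coupling
then gives $\|\nu_{x_i}-\sigma\|_\TV\le3/10$.

Suppose that $\phi=\cP f$. By \eqref{eq-Levy}, $0\le f\le1$ almost everywhere
with respect to $\nu$. Therefore
$$\frac8{10}\le\phi(x_1)-\phi(x_2)\le\|\nu_{x_1}-\nu_{x_2}\|_\TV\le\frac6{10}\;,$$
which is absurd. \qed

\medskip

Admissible measures are not required to have finite mass, and we make no such
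claim for the measure constructed above. Nor does Theorem \ref{thm-pos} compare
$\nu$ with the surface measure. This suggests the following.

\begin{problem}
Can the measure in Theorem \ref{thm-neg} be chosen finite? For which weights
satisfying \eqref{eq-weight} is $\nu$ equivalent to the surface measure of
$\partial\Omega$?
\end{problem}

\end{document}
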